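# A short proof of certifying dynamic recognition of proper circular-arc graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soulignac showed that a proper circular-arc graph can be maintained under vertex insertions and deletions in O(d + log n) time, returning a minimal forbidden induced subgraph whenever an insertion fails. His proof builds on an earlier dynamic algorithm and on a long case analysis, part of it computer-generated. We prove the whole theorem without either. If the new vertex does not fit a given arc model, then apart from one explicit case at most six arcs show this. The classical uniqueness theorem for models, applied to a suitable induced subgraph, turns these arcs into a certificate against all models.

## 1. The theorem and what is new

A graph is *proper circular-arc* (PCA) if it is the intersection graph of arcs of a circle, none containing another. It is *proper Helly* (PHCA) if the arcs can be chosen so that no three or fewer cover the circle. It is *proper interval* (PIG) if they can be chosen not to cover the circle. Below, n is the number of vertices and d is the degree of the updated vertex; O(d) means O(1+d).

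**Theorem.** Let (e⁺, e⁻) be any one of (log n, log n), (1, n) and (n, 1). A PCA graph G and a round block representation of it can be maintained deterministically with the following worst-case bounds.

1. Inserting a vertex v with given neighbours takes O(d + e⁺) time. If G+v is not PCA, then G is unchanged and a minimal non-PCA induced subgraph of G+v is returned.
2. Deleting a vertex takes O(d + e⁻) time.
3. In O(1) time one can decide whether G is PIG, or PHCA, and otherwise obtain a minimal induced subgraph that is not.

The representation is straight when G is PIG, and locally straight when G is PHCA.

Representations are defined in Section 2. As in [10], a certificate containing a long hole is returned as O(1) vertices together with a sublist of a stored linked list. It is valid until the next update.

**Previous work.** Deng, Hell and Huang [1] recognised connected PIG graphs incrementally. Hell, Shamir and Sharan [2] gave a fully dynamic algorithm for PIG graphs, and Soulignac [9] extended it to PCA graphs, without negative certificates for updates. The theorem above is the main result of Soulignac [10], whose proof is the only one I know. It uses the machinery of [9] and constructs a forbidden subgraph separately for each way an insertion can fail. The resulting configurations are checked in a computer-generated appendix.

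**What is new.** The contribution is the proof. It uses no result of [2], [9] or [10] and no computer check. Its main outside ingredients are two classical static theorems, A and B below, both of which [10] also uses. Lemmas 4 and 5 replace the case analysis. Lemma 3 shows that whenever an insertion cannot be decided locally, the whole representation has size O(d).

A greedy colouring supplies constant-time adjacency tests. The theorem, here as in [10], bounds only time. Unlike the structure in [10], ours keeps adjacency tables, of size O(d) for a vertex inserted with degree d. Everything else takes O(n) space.

**Borrowed ideas.** Mirrored lists and balanced trees come from [2]. Trying all arrangements of three co-components comes from [9], and maintaining a covering path comes from [10]. The edge classes of Section 5 follow Huang [4]. Hsu and Huang [3] apply Huang's theorem to induced subgraphs in a way related to Lemma 5, in their study of orientation completions.

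## 2. Models

Vertices with equal closed neighbourhoods are *twins*. A *block* is a maximal set of twins, and a *twin edge* joins two twins. A vertex is *universal* if it is adjacent to all others. *Co-connected* and *co-component* refer to the complement.

A *hole* is an induced cycle of length at least four, and F\* is F plus an isolated vertex. The *claw* is K₁,₃, and the *long claw* is the claw with each edge subdivided once. W₄ is C₄ plus a universal vertex. The *tent* is a triangle with, for each edge, a new vertex adjacent to its two ends.

A *model* assigns to each vertex x a clockwise arc [s(x), t(x)], so that arcs meet exactly when their vertices are adjacent. We require that all endpoints are distinct and that **no arc contains both endpoints of another**.

Every PCA graph has a model. Indeed, in a family without containments, two arcs that cover the circle meet all other arcs, so they are twins. Hence it suffices to keep one arc per block and replace it by slightly shifted copies.

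We identify a model with its cyclic word of endpoints. Write x→y if s(y) lies in the arc of x. The following facts are immediate.

**(M1)** Two vertices are adjacent exactly when their endpoints alternate, and → orients every edge. The in-neighbours of a vertex form a clique, as do its out-neighbours. Hence every induced three-vertex path is a directed path, and there is no claw. Three arcs cover the circle, forming a *3-cover*, exactly when they form a directed triangle.

**(M2)** Starts and ends occur in the same cyclic order. Let x⁻ and x⁺ be the predecessor and successor of x in this order. The in-neighbours of x form a cyclic interval [ℓ(x), x), and its out-neighbours a cyclic interval (x, r(x)]. So its non-neighbours also form a cyclic interval. If x→y, every arc between x and y in the order lies in their union.

A model is *straight* if it does not cover the circle, and *locally straight* if it has no 3-cover. In a straight model each component occupies one stretch of the word, from its *first* vertex (ℓ(x)=x) to its *last* (r(x)=x). In any other model the graph is connected and no vertex is first or last. A *round block representation* is the cyclic order of the blocks in a model with one arc per block, with constant-time access to x⁻, x⁺, ℓ and r.

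To *mirror* a word is to reverse it and exchange s with t. To *flip* a universal vertex is to exchange its two endpoints. Both operations give another model of the same graph.

**Theorem A** (Tucker [11]). The minimal non-PCA graphs are:

- Cₖ\* for k≥4;
- the complements of C₂ₖ for k≥3, and of (C₂ₖ₊₁)\* for k≥1;
- six graphs with at most seven vertices and connected complements, among them tent\* and the complement of the long claw.

**Theorem B** (Roberts [8]; Huang [4]; Deng, Hell and Huang [1]; see [5, Theorem 5.5]). Two models of a connected twin-free graph induce equal or opposite orientations if both are straight, or if the graph is co-connected.

For the queries we also use that holes and the tent are minimal non-PIG graphs [6], and that W₄ and the tent are minimal non-PHCA graphs [7].

**Lemma 1.** Let x→x′ be non-universal twins. Only starts of their twins lie between s(x) and s(x′), and only ends of their twins lie between t(x) and t(x′).

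*Proof.* The points s(x), s(x′), t(x), t(x′) cut the circle into consecutive pieces I₁, I₂, I₃, I₄. Some non-neighbour lies inside I₄.

Let y have an endpoint in I₁ or I₃. It alternates with both x and x′, so it has one endpoint in each of these two pieces. Its arc cannot contain I₄, so it runs from I₁ through I₂ to I₃. Thus N[y] ⊆ N[x]. By the same argument, every further neighbour of x contains I₂ or has an endpoint in it, and so meets y. ∎

**Lemma 2.** On each component of a co-connected graph, two models orient the non-twin edges all alike or all oppositely.

*Proof.* We may assume there are at least two vertices, so none is universal. By Lemma 1, in each model all edges between two given blocks have the same direction. Keep one vertex per block and apply Theorem B. If the graph is disconnected, both models are straight, and we apply it to each component. ∎

A *valley* is an end t(x) immediately followed by a start s(y).

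**Lemma 3.** A model of a twin-free graph with k≥2 vertices has at least k/2 valleys. The two vertices of each valley are distinct and nonadjacent.

*Proof.* With q valleys, the word consists of q maximal runs of starts and q maximal runs of ends. For each x, either the starts or the ends of x and x⁺ are non-consecutive in the word, since otherwise x and x⁺ are twins. Hence k ≤ 2q.

Consider a valley t(x)s(y). We have x≠y, since otherwise this arc contains all the others. If x and y are adjacent, then y→x, and every endpoint outside one of these arcs lies inside the other. Then both are universal, and hence twins. ∎

## 3. The data structure

**Blocks.** Each block has a linked list of its vertices and a size, and each vertex points to its block. Vertices are also kept in a sorted list of nonempty degree buckets. This costs O(d) per update and reveals the universal block, if there is one.

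**Adjacency.** When v is inserted, give it the least positive colour c(v) not used on its neighbours, and a table with c(v) ≤ d+1 cells. Record each edge xy with c(x)<c(y) by putting x in cell c(x) of the table of y. A cell holds pairwise nonadjacent neighbours of y, hence at most two vertices. So adjacency tests take O(1) time and updates take O(d). During an insertion, the neighbours of v are simply marked.

**The word.** We store a model with one arc per block, and its mirror image, as two cross-linked circular lists. Every edit is made in both. Each letter points to its maximal run of starts or ends, and each run points to its two extreme letters. Then x⁻, x⁺, ℓ(x), r(x) and the next valley take O(1) time. For example, r(x) owns the last start before t(x).

We use four kinds of edit, each costing O(d) in the lists.

- *Double a non-universal arc* into two consecutive copies, or exchange or merge such copies. No run is split or merged.
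- *Flip the unique universal arc.* Apply Lemma 3 to both positions of this arc in the model of the blocks. Each of its endpoints follows a start and precedes an end, so it just passes to the adjacent run.
- *Move a component*, possibly mirrored, next to another. Given its two ends, this splices whole runs.
- *Add or remove the arc of v.* If s(v) splits a run of ends, the ends after it in that run belong to neighbours of v, and we relabel only those. The case of t(v) is symmetric, and removal is the reverse.

**Component ends.** First and last blocks are marked and listed. An edit changes O(1) marks. An insertion will make O(1) *other-end queries*, which ask for one end of a component given the other. A deletion makes none. The three time bounds differ only in how these queries are answered.

- For (log n, log n), keep each word in a balanced tree supporting split, concatenation and search for the next mark.
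- For (1, n), let opposite ends point to each other. An insertion changes O(1) such pointers. After a deletion, recompute them all.
- For (n, 1), walk along the component.

**The spine.** We keep an inclusion-minimal set P of arcs having the same union as all the arcs. It is linked in cyclic order in both words and moves along with its components. If the model has a 3-cover, we require P to be one.

By (M2), only consecutive members of P meet. So in a straight model, P consists of one induced path per component, from its first block to its last. Otherwise P is a 3-cover or a hole. Section 7 shows how to maintain P.

## 4. Adding an arc to one model

Let M be a model of a graph Q. Split its vertices into the neighbours N and the non-neighbours X of a new vertex v.

For W ⊆ V(Q), call a model of Q[W]+v *compatible* with M if, on each component of Q[W], its orientation is equal or opposite to that of M. Call W a *witness against M* if no compatible model exists. A witness against M is also a witness against its mirror image.

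**Lemma 4.** Suppose N and X are nonempty. In O(|N|) time, plus O(1) edits and other-end queries, we can obtain one of the following:

1. a model of Q+v, made by moving at most one component and adding an arc;
2. a witness against M with at most six vertices;
3. an induced Cₖ\* in Q+v, with k≥4.

The third outcome, which alone uses the spine, does not occur if X is a clique.

*Proof.* By (M1), in any model containing v, for x∈X and y∈N,

  x→y forces y→v, and y→x forces v→y.  (1)

**Step 1: count anchors.** There are three kinds of *anchor*:

- a *left* anchor is a vertex y∈N with y⁻∈X and y⁻→y, and its *mate* is y⁻;
- a *right* anchor is a vertex y∈N with y⁺∈X and y→y⁺, and its *mate* is y⁺;
- the first vertex of a component contained in N is an anchor without a mate.

A vertex that is both a left and a right anchor counts twice.

*Claim. If W contains two anchors and their mates, then in any compatible model one anchor is an in-neighbour of v and the other is an out-neighbour.*

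Otherwise the anchors y and y′ are equal or adjacent. So neither is of the third kind, and they lie in one component of Q[W]. Mirror the compatible model, if necessary, so that it agrees with M there. By (1) the anchors are of the same kind, say left, with y→y′. The mate of y′ lies strictly between them, so it is an out-neighbour of y. Now (1) gives both y→v and v→y. This proves the claim.

Therefore any three anchors, with their mates, form a witness. Assume there are at most two anchors.

**Step 2: make N consecutive.** Split N into maximal segments of the form y→y⁺→y⁺⁺→⋯. Every segment has an anchor, and it has two unless it contains an end of a component. So there is either one segment, or there are two, each containing an end of a component.

Two segments in different components become consecutive after one move. Two segments in the same component are a prefix and a suffix of it. They are cyclically consecutive if there is no other component.

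In the remaining case, let y end the prefix and y′ begin the suffix. Take w in the next component; then w∈X.

- Suppose y→y′. Then y, y′, their mates and w form a witness. In a compatible model, (1) makes v, y, y′ a directed triangle. These arcs cover the circle, yet none meets w.
- Otherwise, take the subpath of the spine from its last block meeting the prefix to its first block meeting the suffix. Represent these two blocks by neighbours of v. They are nonadjacent, and the interior of the path lies in X. Adding v and w gives a Cₖ\*.

**Step 3: place the arc.** Now N = {y₁, …, yₘ} is a cyclic interval, with y₀ and yₘ₊₁ in X. Unroll the circle onto the line. The arcs become a periodic sequence of intervals [sᵢ, tᵢ], i∈ℤ, with both sᵢ and tᵢ increasing. After numbering N, we can use ℓ and r to test the following for every j∈{1, …, m} in O(m) total time.

(a) *sⱼ<t₀ and sₘ₊₁<tⱼ.* Then y₀→yⱼ→yₘ₊₁, and these three vertices form a witness by (1).

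(b) *t₁<sⱼ and tⱼ<sₘ.* Then yⱼ is adjacent to neither y₁ nor yₘ. In any model containing v, the vertices y₁ and yₘ must therefore both lie on the side of v opposite to yⱼ. This is impossible if they are nonadjacent. If they are adjacent, then yₘ→y₁ around the back of the circle, so they are anchors and the claim applies. Either way {y₀, y₁, yⱼ, yₘ, yₘ₊₁} is a witness.

Suppose neither occurs. Then t₀<sₘ₊₁, as otherwise (a) holds with j=1. Put U = (t₀, sₘ₊₁). If t₁<sₘ, let L be [t₁, sₘ] slightly enlarged. Otherwise let L be a tiny interval inside (sₘ, t₁)∩U.

Every interval I with L ⊆ I ⊆ U meets exactly the intervals 1, …, m. Each of these has 0, 1 or 2 endpoints in I. The values 0 and 2 cannot both occur, since one interval would then contain another.

As (a) fails, 0 does not occur for U, so U contains at least m endpoints. As (b) fails, 2 does not occur for L, so L contains at most m. Grow L towards U, one endpoint at a time, until it contains exactly m. Each neighbour then has exactly one endpoint in it, so it is a valid arc for v. Since U contains at most 2m endpoints, this takes O(m) time. ∎

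## 5. From witnesses to a non-PCA subgraph

Suppose V(Q) is partitioned into p≤3 *parts*, with all edges present between different parts. If p≥2, suppose the word of M is

  A₁ ⋯ Aₚ B₁ ⋯ Bₚ,  (2)

where each of Aᵢ and Bᵢ consists of one endpoint of every vertex of part i. Suppose also that the only twins are at most three doubled arcs, each inside a part.

Divide the edges into at most nine *classes*:

- each twin edge by itself;
- for each part, the non-twin edges inside it;
- for each two parts, the edges between them.

Any one class can be reversed without changing the others. For a twin edge, exchange the twins. For the inside of part i, replace Aᵢ by the mirror of Bᵢ and Bᵢ by the mirror of Aᵢ, then exchange its twins back. (If p=1, mirror the whole word instead.) Finally, since p≤3, the stretches of any two parts are next to each other in two places of the cyclic word. Swapping them in both places reverses just the edges between those parts.

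Each operation yields a model, because every arc still contains exactly one stretch of each other part. We thus obtain one model for each set of classes to be reversed. Call these O(1) models the *variants* of M.

For a vertex set Z, let Ẑ consist of z, ℓ(z), ℓ(z)⁻, r(z) and r(z)⁺ for all z∈Z. Two non-twins x, y∈Z remain non-twins in Q[Ẑ]. This is clear if they are nonadjacent. Otherwise, walk around the order from x. The first vertex lying in exactly one of N[x] and N[y] is one where one of these intervals begins or has just ended, so it belongs to Ẑ.

**Lemma 5.** Let Z contain a witness against every variant. Let S ⊇ Ẑ meet each part in a co-connected or empty set. Then Q[S]+v is not PCA.

*Proof.* Suppose it has a model M′. Let the Sᵢ be the nonempty intersections of S with the parts. Say that an edge of Q[S] *agrees* if M and M′ orient it alike.

If x, x′∈Sᵢ are nonadjacent and y∈Sⱼ with j≠i, then x, y, x′ is a directed path in both models. So xy agrees exactly when x′y does. As Sᵢ and Sⱼ are co-connected, all or none of the edges between them agree.

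By Lemma 2, all or none of the non-twin edges in each component of Q[Sᵢ] agree. If S meets another part, at most one component of Q[Sᵢ] has such edges. Indeed, two non-complete components, with a vertex of another part, would contain a claw.

So some variant has the following property: on each component of Q[S], it orients the non-twin edges of Q[S] all as M′ does or all oppositely. A twin edge of Q[S] with both ends in Z is a twin edge of Q. It is a class by itself, and we orient it to match the rest of its component. Then M′, restricted to Z∪{v}, is compatible with the resulting variant. This contradicts the witness against that variant. ∎

## 6. Insertion

If v has no neighbours and the model is straight, add v as a new component. If v has no neighbours and the model is not straight, the PIG query (Section 7) gives a hole or tent F, and we return F\*. From now on d≥1.

**Choosing the case.** Inspect up to 2d+1 valleys. Each block occurs in at most two. By Lemma 3, we either find two nonadjacent blocks containing no neighbour of v, or learn that there are at most 4d blocks. In the latter event we test in O(d) time whether the non-neighbours of v form a clique, using prefix sums over the intervals of (M2). So in O(d) time we reach one of two cases.

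- **Case 1.** We have two nonadjacent non-neighbours a, b of v.
- **Case 2.** The non-neighbours of v form a clique, and there are O(d) blocks.

In Case 1, if v has a neighbour u that is universal in G, return the claw {u, v, a, b}.

**The working graph.** Call a block *mixed* if it contains both a neighbour and a non-neighbour of v. Represent each block by a non-neighbour whenever possible, by moving the neighbours to the back of its list. Split the universal block if it is mixed, and split the other mixed blocks, stopping after three. To split a block is to double its arc and move the neighbours of v to the new copy.

Let Q be the graph of representatives and M its model. We take a and b to be representatives, and N and X now refer to Q.

Each doubled non-universal arc supplies an anchor. So if there are three, Lemma 4 will return only witnesses, and we will reject. Otherwise every mixed block has been split, and G+v arises from Q+v by adding twins. It therefore suffices to find a model of Q+v or a minimal non-PCA subgraph of it. On rejection we undo our edits.

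### Case 1

If Q has a universal vertex u, use the parts {u} and V(Q)∖{u}. Otherwise use one part. Up to mirroring, every variant arises by exchanging twins and flipping u, that is, by O(1) edits.

Apply Lemma 4 to each of these variants. We are done unless all of them yield witnesses. In that event let Z be the union of the witnesses. Form S from Ẑ∪{a,b} by adding the non-neighbour r(z)⁺ of each non-universal member z. Then |S| = O(1), and a vertex universal in Q[S] is universal in Q.

We claim that Q[S]+v is not PCA. Suppose it is, and let C be the co-component of Q[S] containing a and b.

- No vertex of S∖C is adjacent to v, since it would be the centre of a claw with leaves v, a, b.
- The set S∖C is a clique, since two nonadjacent members would form a C₄\* with a, b and v.

Hence every vertex of S∖C is universal in Q[S], and so in Q. Thus S meets each part in a co-connected or empty set, contradicting Lemma 5.

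We read off Q[S]+v from the adjacency tables. As it has bounded size, we find a minimal non-PCA induced subgraph of it in O(1) time.

### Case 2

Now Q has O(d) vertices, so we can afford to process all of it. An *equator* of a model is a cut of its cyclic word into two stretches, each containing one endpoint of every vertex.

**Lemma 6.** Let a model with k arcs be given.

(a) In O(k) time we can find all co-components, or a shortest path in the complement between two given vertices.

(b) In O(k) time we can find an equator or an induced odd cycle of the complement.

(c) If there are p≥2 co-components, the word has the form (2) with these as parts.

*Proof.* (a) Number the vertices in cyclic order. Search the complement breadth-first from a root, using states (vertex, parity of the walk). For each parity, the vertices reached so far form a cyclic interval. Indeed, the non-neighbours of a scanned vertex form an interval that contains the vertex from which it was reached. New states can therefore be listed in O(1) time each, and the search is linear in the size of the co-component.

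(b) Slide a window of k letters around the word. If no window gives an equator, the window starting at position i contains both endpoints of some vertex c(i), for every i modulo 2k. The window at i+k shares at most one letter with each of the windows at i and i+1. So c(i), c(i+k), c(i+1) is a walk in the complement. These walks combine into an even walk from c(0) to c(k), and the edge c(k)c(0) closes it to an odd one.

The search in (a) therefore finds, for some root, a shortest odd closed walk through that root. Write it as x(0), …, x(h), y(h), …, y(0), where x(0)=y(0) is the root. By minimality, x(i) and y(i) are at distance i from the root, and they are not joined by an edge of the complement for i<h.

Take the largest i<h such that x(i)y(i+1) or y(i)x(i+1) is an edge of the complement; i=0 qualifies. By symmetry assume it is the former. Then x(i), …, x(h), y(h), …, y(i+1) is an induced odd cycle.

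(c) A co-connected graph has at most one equator in a given model. Two different equators would cut the word into four nonempty stretches, with opposite stretches involving the same vertices. The two resulting vertex sets would be completely adjacent.

Let C be a co-component. The endpoints of any vertex outside C define an equator of the word restricted to C. So all outside endpoints fall into the same two gaps, and C occupies two stretches of the whole word. The stretches of different co-components alternate, which gives (2). ∎

**Finding a model.** Let Q₁ be the union of the co-components of Q that meet X, and let Q₂ be the rest. Then Q+v is the join of Q₁+v and Q₂.

Each co-component of Q₁ with at least two vertices contains some x∈X and a non-neighbour y of x. Since X is a clique, y∈N. Three such co-components give, with v, the complement of the long claw, which we return. Otherwise Q₁ has at most three co-components, since X contains at most one universal vertex.

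If Q₁ has at most one vertex, a model of Q₁+v is trivial. Otherwise take its co-components as parts and apply Lemma 4 to every variant.

Suppose we obtain a model of Q₁+v. If Q₂ is empty, we are done. Otherwise apply Lemma 6(b) to both sides of the join. Equators AB and A′B′ give the model AA′BB′ of Q+v. An induced odd cycle in the complement of one side, together with any vertex of the other side, gives a graph of Theorem A.

**Finding a certificate.** Suppose instead that every variant yields a witness, and let Z be their union. In this and the next two paragraphs, paths, edges and neighbours refer to the complement.

Start S with one root from each part. For each z∈Ẑ not yet in S, follow a shortest path from z to its root. Add its vertices up to and including the first one that has a neighbour in the previous S. By Lemma 5, the final Q[S]+v is not PCA. Let K be its complement.

The set S is a disjoint union of O(1) shortest paths. Any other edge inside S is incident with the last vertex of one of these paths. A vertex has at most three neighbours on a shortest path, so there are O(1) such edges. If v has six neighbours on one path, take the first, third and fifth, together with their successors on the path. Since X is independent in K, these six vertices and v induce a long claw, and we return its complement.

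Otherwise K is a disjoint union of paths plus O(1) edges. It has bounded degree, and hence only O(d) connected sets of at most seven vertices. It has O(1) cycles, since a cycle is determined by the extra edges it uses. In O(d) time we can therefore:

- build K;
- compare each small connected set with the six graphs of Theorem A;
- test each cycle for being induced, note its length, and look for a vertex with no neighbour on it.

Every non-PCA induced subgraph of Q[S]+v contains v. None is a Cₖ\*, because v would then have two nonadjacent non-neighbours. By Theorem A, the search finds a minimal non-PCA induced subgraph.

## 7. Deletion, repair and queries

**Deletion.** If the block of v has other vertices, remove v from it; the model does not change. Otherwise remove its arc as well.

**Restoring the blocks.** After an insertion, only v can have a twin in Q+v. After a deletion, two blocks can become twins only if exactly one was adjacent to v. So merging blocks moves only vertices of N[v].

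In Case 2 there are O(d) blocks. The same holds when we delete v from a graph with a universal vertex: by claw-freeness the non-neighbours of v form a clique, so the valley count applies. In these two situations we merge twins and rebuild the word and the component ends in O(d) time. We set both P and an auxiliary set J to the set of all blocks.

In every other update the new twins are non-universal, and hence consecutive by Lemma 1. They occur next to v or at the two ends of the interval of its neighbours, so O(1) edits merge them. Let J be the interval of O(d) blocks that meet N[v] or were doubled, and add J to P. To link it in, start from a member of P in J, before removing v in a deletion. Such a member exists because P covers every arc, except when v is a new component, which we append after the last block of the preceding component.

If Case 1 flips u, we reset P to {ℓ(u), u, r(u)} at that moment. By (M2), these three arcs have the same union as all the arcs. So in every case P now has the correct union.

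**Restoring the spine.** An arc x lies in a 3-cover exactly when x, r(x), r(r(x)) are distinct and pairwise adjacent. Indeed, these arcs reach at least as far as any chain of three arcs starting with x. Conversely, if r(r(x)) lies beyond r(x) and is adjacent to x, it is an in-neighbour of x. So this test takes O(1) time. We apply the first of the following rules that is relevant.

1. *There is a universal block u and at least one other block.* If u lies in a 3-cover, flip it. Then set P = {ℓ(u), u, r(u)}. This is either a 3-cover or an induced path from the first block to the last.

2. *Some x∈J lies in a 3-cover.* Set P = {x, r(x), r(r(x))}.

3. *Otherwise* there is no 3-cover, since any cover contains an arc meeting the present or former arc of v. A member of P is now redundant exactly when it is neither first nor last and its two list neighbours are adjacent. Test the members of J and their list neighbours, remove redundant ones one at a time, and retest the list neighbours of each removed member.

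In rule 3, only arcs meeting an arc of J can have become redundant. By claw-freeness, each arc meets O(1) members of the old spine. So the pruning takes O(d) time.

**A certificate for a 3-cover.** Whenever P is a 3-cover, we store an induced tent or W₄, found in O(1) time as follows.

Suppose first that x, y, z is a 3-cover by non-universal arcs. Choose non-neighbours x′, y′, z′ of x, y, z respectively. The arc x′ lies in y∪z but inside neither arc, so it meets both. The analogous statements hold for y′ and z′. If x′, y′, z′ are pairwise nonadjacent, the six vertices form a tent. Otherwise, say x′ and y′ are adjacent. Then x, y, x′, y′ is a C₄, and z completes a W₄.

It remains to treat a 3-cover produced by rule 1. There the circle was covered in both positions of u. The arcs ℓ(u) and r(u) of the two positions therefore cover the circle without u. A minimal subcover of these at most four arcs is either a 3-cover by non-universal arcs, handled above, or a C₄, which forms a W₄ with u.

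**Queries.** There are three possibilities, distinguished in O(1) time.

- The model is straight. Then G is PIG and PHCA.
- P is a hole. Then P certifies that G is not PIG. The model has no 3-cover, so it is locally straight and G is PHCA.
- P is a 3-cover. Then the stored tent or W₄ certifies that G is not PHCA. The tent, or the C₄ in the W₄, certifies that G is not PIG.

In particular, the representation is straight whenever G is PIG, and locally straight whenever G is PHCA.

Every update consists of O(d) work and O(1) edits, and an insertion also makes O(1) other-end queries. The three implementations in Section 3 give the stated bounds. This proves the theorem. ∎
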